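\documentclass{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\title{Uniform Local Amenability without Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that property A, the metric sparsification property, the operator norm localisation property and the measured form of uniform local amenability are equivalent for every metric space. This was known for spaces of bounded geometry.

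The unmeasured form of uniform local amenability behaves differently. By a theorem of Elek it implies property A in the presence of bounded geometry. We construct a locally finite graph that is uniformly locally amenable and does not even embed coarsely into Hilbert space. This settles every implication between two of these properties.
\end{abstract}

\section{Introduction}

Several conditions in coarse geometry express the idea that a space can be cut into bounded pieces at small cost. Among them are Yu's property A \cite{Yu}, and the metric sparsification property ($MSP$) and operator norm localisation property ($ONL$) of Chen--Tessera--Wang--Yu \cite{CTWY}. The latter authors proved that $MSP$ implies $ONL$ for all metric spaces, and asked whether the two are equivalent \cite[Section 4]{CTWY}.

Brodzki--Niblo--\v{S}pakula--Willett--Wright \cite{BNSWW} added uniform local amenability ($ULA$) and a measured variant ($ULA_\mu$) to the list. Their main result is that
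$$
A\Rightarrow ULA_\mu\Leftrightarrow MSP\Rightarrow ONL\Rightarrow ULA
$$
for spaces of bounded geometry. Sako \cite{Sako} proved $ONL\Rightarrow A$ for the same class. It was asked in \cite{BNSWW} whether $ULA$ is equivalent to the other properties, and whether it implies coarse embeddability into Hilbert space ($CE$). Elek \cite{Elek}, using work of Romero--Wrochna--\v{Z}ivn\'y \cite{RWZ}, answered both questions by proving $ULA\Rightarrow A$; see \cite{DT,FLZ} for recent applications to Roe algebras. The proofs of $A\Rightarrow ULA_\mu$, $ONL\Rightarrow ULA$, $ONL\Rightarrow A$ and $ULA\Rightarrow A$ all use a uniform bound on the size of balls. For general spaces, Cencelj--Dydak--Vavpeti\v{c} \cite{CDV} derived $MSP$ from a strengthening of property A that they call coarse amenability.

We determine what happens when bounded geometry is dropped. The first three of these four implications survive.

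\begin{theorem}\label{main}
For every metric space, the properties $A$, $ULA_\mu$, $MSP$ and $ONL$ are equivalent.
\end{theorem}

This answers the question from \cite{CTWY}; see Remark \ref{borel} for the formulation with Borel measures used there. The proof is elementary, so it also supplies the geometric proof of Sako's theorem requested in \cite{BNSWW}. Our bound for $A\Rightarrow MSP$ is explicit, and Euclidean spaces attain it up to an absolute constant.

The fourth implication fails, and in this generality both questions of \cite{BNSWW} have negative answers.

\begin{theorem}\label{example}
There is a connected, locally finite graph that has $ULA$ but not $CE$. In particular, it has none of the properties in Theorem \ref{main}. Every finite subgraph of it has average degree at most $10$.
\end{theorem}

Thus for arbitrary metric spaces we have
\begin{equation}\label{diag}
\xymatrix{ CE & ULA & & \\
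A \ar@{=>}[u] \ar@{<=>}[r] & ULA_\mu \ar@{=>}[u] \ar@{<=>}[r] & MSP \ar@{<=>}[r] & ONL }
\end{equation}
and no further implication holds between two of these properties.
\begin{enumerate}
\item The bottom row is Theorem \ref{main}.
\item $ULA_\mu\Rightarrow ULA$ is immediate, and Yu's proof \cite{Yu} of $A\Rightarrow CE$ needs no bounded geometry.
\item $ULA$ implies none of the others, by Theorem \ref{example}.
\item $CE$ implies none of the others, by \cite{AGS} and \cite[Corollary 4.3]{BNSWW}.
\end{enumerate}

One combination is not decided here.

\begin{question}
Does a metric space with both $ULA$ and $CE$ have property A?
\end{question}

\begin{remark*}
We follow \cite{BNSWW} in defining property A by the Higson--Roe condition \cite{HR}. For general spaces this is the same as exactness in the sense of \cite{DG}, and it is implied by Yu's original condition on finite sets; see \cite{CDV} for a comparison. For $ULA$ and $ULA_\mu$ we use the definitions in terms of sets, as \cite{BNSWW} does when discussing spaces without bounded geometry.
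\end{remark*}

\subsection*{Outline of the paper}

Section \ref{defsec} contains the definitions and two elementary lemmas. Theorem \ref{main} is proved in Section \ref{eqsec} and Theorem \ref{example} in Section \ref{exsec}; the two proofs are independent. Section \ref{quantsec} concerns the sharpness of our bound and a consequence for random partitions.

\subsection*{Notation and conventions}

A \emph{space} is an arbitrary metric space, and a connected graph is regarded as its vertex set with the path metric. We write $B(x;R)$ for a closed ball, $N_R(E)=\{x~|~d(x,E)\leq R\}$ and $\partial_RE=N_R(E)\setminus E$. The set of non-negative unit vectors in $l^1(X)$ is $\Prob(X)$; its elements are countably supported probability measures.

A set is \emph{$S$-bounded} if its diameter is at most $S$. A family of sets is \emph{$R$-separated} if points of different members are at distance greater than $R$. The \emph{$R$-components} of a set are the classes of the equivalence relation on it generated by $d(x,y)\leq R$. A partition \emph{splits} two points if they lie in different pieces.

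A space has $CE$ if there are a map $f$ to a Hilbert space and non-decreasing functions $\rho_\pm$ tending to infinity with $\rho_-(d(x,y))\leq\|f(x)-f(y)\|\leq\rho_+(d(x,y))$ for all $x,y$.

\section{The properties}\label{defsec}

\begin{definition}
A space $X$ has $A(R,\epsilon,S)$ if there is a map $\xi:X\to\Prob(X)$ with $\supp(\xi_x)\subseteq B(x;S)$ for all $x$, and $\|\xi_x-\xi_y\|_1\leq\epsilon$ whenever $d(x,y)\leq R$. It has \emph{property A} if for all $R,\epsilon>0$ this holds for some $S$.
\end{definition}

\begin{definition}
$X$ has $ULA_\mu$ if for all $R,\epsilon>0$ there is $S$ such that every $\mu\in\Prob(X)$ satisfies $\mu(\partial_RE)<\epsilon\mu(E)$ for some finite $S$-bounded set $E$. It has $ULA$ if this is required only when $\mu$ is the uniform measure on a non-empty finite set.
\end{definition}

\begin{definition}
$X$ has $MSP(R,\epsilon,S)$ if for every $\mu\in\Prob(X)$ there is an $R$-separated family of $S$-bounded sets of total mass at least $1-\epsilon$. It has $MSP$ if there is $\epsilon<1$ such that for every $R>0$ this holds for some $S$.
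\end{definition}

\begin{definition}
Let $\mu\in\Prob(X)$ and let $\mathcal H$ be a separable Hilbert space. A bounded operator $T=(T_{x,y})$ on $l^2(X,\mu,\mathcal H)$ has \emph{propagation at most $R$} if $T_{x,y}=0$ for $d(x,y)>R$. The space $X$ has $ONL$ if there is $c\in(0,1]$ with the following property. For every $R>0$ there is $S$ such that, for all $\mu$ and $\mathcal H$, every non-zero $T$ of propagation at most $R$ satisfies $\|T\phi\|\geq c\|T\|$ for some unit vector $\phi$ with $S$-bounded support.
\end{definition}

We pass between these by way of separating random partitions, a standard notion in metric geometry (see \cite{Naor}).

\begin{definition}
$X$ has $SEP(R,\epsilon,S)$ if every finite subset of $X$ has a random partition into $S$-bounded pieces that splits each pair at distance at most $R$ with probability at most $\epsilon$. It has $SEP$ if for all $R,\epsilon>0$ this holds for some $S$.
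\end{definition}

The next two lemmas are the two halves of \cite[Theorem 3.8]{BNSWW}, in the form in which we use them.

\begin{lemma}\label{average}
Let $R,\epsilon>0$ and $\mu\in\Prob(X)$. If a $3R$-separated family of $S$-bounded sets has total mass greater than $1/(1+\epsilon)$, then $\mu(\partial_RE)<\epsilon\mu(E)$ for some finite $S$-bounded set $E$.
\end{lemma}

\begin{proof}
After shrinking the members $\Omega_i$ we may assume that they are finite. Their $R$-neighbourhoods are disjoint, so $\sum_i\mu(N_R(\Omega_i))\leq1<(1+\epsilon)\sum_i\mu(\Omega_i)$. Hence one of the $\Omega_i$ will do.
\end{proof}

\begin{lemma}\label{exhaust}
If the condition defining $ULA_\mu$ holds for all finitely supported $\mu$ with rational values, then $X$ has $MSP$.
\end{lemma}

\begin{proof}
Given $R$, take $S$ for $R$ and $\epsilon=1$. For $\mu$ as in the statement, choose an $S$-bounded $E\subseteq\supp(\mu)$ with $\mu(N_R(E))<2\mu(E)$. Restrict $\mu$ to the complement of $N_R(E)$, renormalise, and repeat until nothing is left. The chosen sets are $R$-separated and carry at least half of the original mass. Such measures are dense in $\Prob(X)$, so $X$ has $MSP(R,3/4,S)$.
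\end{proof}

\section{Relationships between the properties}\label{eqsec}

We prove $A\Rightarrow ULA_\mu\Rightarrow MSP\Rightarrow ONL\Rightarrow SEP\Rightarrow A$.

\subsection*{From property A to metric sparsification}

We begin with the rounding procedure of Kleinberg--Tardos \cite{KT}.

\begin{lemma}\label{round}
If $X$ has $A(R,\epsilon,S)$, then every countable $Y\subseteq X$ has a random partition into $2S$-bounded pieces that splits each pair at distance at most $R$ with probability at most $\epsilon$.
\end{lemma}

\begin{proof}
The set $Z=\bigcup_{y\in Y}\supp(\xi_y)$ is countable. Give $Z\times[0,1]$ the product of counting and Lebesgue measure, so that $U_y=\{(z,t)~|~t<\xi_y(z)\}$ has measure one. Let points arrive in $Z\times[0,1]$ as a Poisson process of unit rate. Label $y$ by the $Z$-coordinate of the first point to arrive in $U_y$, and partition $Y$ by labels. The label of $y$ lies in $B(y;S)$. The points $x,y$ can be split only if the first arrival in $U_x\cup U_y$ lies in $U_x\triangle U_y$. This has probability $|U_x\triangle U_y|/|U_x\cup U_y|\leq\|\xi_x-\xi_y\|_1$.
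\end{proof}

For $MSP$, a typical point must avoid being split from all of its neighbours at once. With bounded geometry a union bound achieves this. In its place we apply property A a second time, at the scale produced by the first application. A related two-scale averaging appears in \cite[Section 4]{CDV}.

\begin{proposition}\label{twoscale}
If $X$ has $A(R,1,S_1)$ and $A(S_1,\epsilon/4,S_2)$, then it has $MSP(R,\epsilon,2S_2)$.
\end{proposition}

\begin{proof}
Let $\xi$ witness $A(R,1,S_1)$ and let $\mu\in\Prob(X)$. Choose a countable set $Y$ containing $\supp(\mu)$ and the supports of the $\xi_x$ for $x\in\supp(\mu)$. By Lemma \ref{round}, $Y$ has a random partition into $2S_2$-bounded pieces that splits each pair at distance at most $S_1$ with probability at most $\epsilon/4$. For each piece $P$ put
$$
\Omega_P=\{x\in P\cap\supp(\mu)~|~\xi_x(P)>3/4\}.
$$
If $x\in\Omega_P$ and $y\in\Omega_Q$ with $P\neq Q$, then
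$$
\|\xi_x-\xi_y\|_1\geq\big(\xi_x(P)-\xi_y(P)\big)+\big(\xi_y(Q)-\xi_x(Q)\big)>1,
$$
so $d(x,y)>R$. Thus the family $(\Omega_P)$ is always $R$-separated.

Fix $x\in\supp(\mu)$ and let $P(x)$ be its piece. As $\xi_x$ is supported in $B(x;S_1)$, the expectation of $\xi_x(Y\setminus P(x))$ is at most $\epsilon/4$. By Markov's inequality, $x\notin\Omega_{P(x)}$ with probability at most $\epsilon$. Hence the expectation of $\sum_P\mu(\Omega_P)$ is at least $1-\epsilon$, and some outcome gives the required family.
\end{proof}

\subsection*{The operator norm localisation property}

The following is \cite[Proposition 4.1]{CTWY}. We recall its short proof.

\begin{lemma}\label{msponl}
$MSP$ implies $ONL$.
\end{lemma}

\begin{proof}
Let $T\neq0$ have propagation at most $R$, and take a unit vector $\phi$ with $\|T\phi\|\geq\|T\|/2$. Apply $MSP(3R,\epsilon,S)$ to the measure $x\mapsto\mu(x)\|(T\phi)(x)\|^2/\|T\phi\|^2$ to get a family $(\Omega_i)$. The restrictions $\phi_i$ of $\phi$ to $N_R(\Omega_i)$ have disjoint $(S+2R)$-bounded supports, and $T\phi_i=T\phi$ on $\Omega_i$. So $\sum\|\phi_i\|^2\leq1$ and $\sum\|T\phi_i\|^2\geq(1-\epsilon)\|T\|^2/4$. One of the $\phi_i$, normalised, works with $c=\frac12\sqrt{1-\epsilon}$.
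\end{proof}

In \cite[Theorem 3.12]{BNSWW}, $ONL$ is applied to a Laplacian whose norm depends on the size of balls. We apply it to the Markov operators of arbitrary edge weights, which all have norm one, and then dualise (compare \cite[Lemma 4.1]{Elek}).

\begin{proposition}\label{onlsep}
$ONL$ implies $SEP$.
\end{proposition}

\begin{proof}
Let $c$ be the constant in $ONL$ and let $R,\epsilon>0$. Choose $k$ so large that $\theta=1-c^{2/k}$ satisfies $4\sqrt\theta\leq\epsilon$. Let $S_0$ be given by $ONL$ for propagation $kR$, and put $S=S_0+2kR$.

Let $F\subseteq X$ be finite. Call a pair $\{x,y\}\subseteq F$ an \emph{edge} if $0<d(x,y)\leq R$. By the minimax theorem it suffices to prove the following claim: for all non-negative weights $w$ on the edges, some partition of $F$ into $S$-bounded pieces splits edges of at most $\epsilon$ times the total weight.

We use induction on $|F|$. If $w=0$, use singletons. Otherwise scale $w$ so that $\mu(x)=\sum_yw(x,y)$ is a probability measure. On $l^2(X,\mu)$ define
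$$
(M\phi)(x)=\frac1{\mu(x)}\sum_yw(x,y)\phi(y),\qquad Q=\frac{1+M}2 .
$$
The operator $M$ is a self-adjoint contraction fixing the constants. So $0\leq Q\leq1$, and $Q^k$ has norm one and propagation at most $kR$. There is therefore a unit vector $\phi$ with $S_0$-bounded support and $\|Q^k\phi\|\geq c$. Since $Q$ has non-negative entries, we may replace $\phi$ by its pointwise norm and assume $\phi\geq0$.

For some $0\leq i<k$, the non-zero vector $\psi=Q^i\phi$ satisfies $\|Q\psi\|\geq c^{1/k}\|\psi\|$. We regard $\psi$ as zero off $\supp(\mu)$; its support is $S$-bounded. As $\langle Q\psi,\psi\rangle\geq\|Q\psi\|^2\geq(1-\theta)\|\psi\|^2$, we have, summing over edges,
$$
\sum w(x,y)(\psi(x)-\psi(y))^2=2\langle(1-Q)\psi,\psi\rangle\leq2\theta\|\psi\|^2 .
$$
Also $\sum w(x,y)(\psi(x)+\psi(y))^2\leq2\|\psi\|^2$. By Cauchy--Schwarz,
$$
\sum w(x,y)\,|\psi(x)^2-\psi(y)^2|\leq2\sqrt\theta\,\|\psi\|^2\leq\frac\epsilon2\sum_x\mu(x)\psi(x)^2 .
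$$
Write both sides as integrals over $t>0$ in terms of the sets $\{\psi^2>t\}$. We find a non-empty such set $E$ for which the edges leaving $E$ have weight at most $\frac\epsilon2\mu(E)$. This is at most $\epsilon$ times the weight of the edges meeting $E$. Take $E$ as one piece, and apply the induction hypothesis to $F\setminus E$ and the edges not meeting $E$.
\end{proof}

\subsection*{Recovering property A}

When balls are infinite, a limit of probability measures on a ball can lose mass. We avoid this by taking a limit of random partitions instead.

\begin{proposition}\label{sepa}
$SEP(R,\epsilon,S)$ implies $A(R,2\epsilon,S)$.
\end{proposition}

\begin{proof}
The equivalence relations $\sim$ on $X$ with $S$-bounded classes form a compact subset $K$ of $\{0,1\}^{X\times X}$, in which each event $\{x\sim y\}$ is clopen. For finite $F\subseteq X$, extend the given random partition of $F$ by singletons to get a probability measure on $K$. Let the Radon measure $\PP$ be a weak-$*$ cluster point of this net. Then $\PP(x\not\sim y)\leq\epsilon$ whenever $d(x,y)\leq R$.

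Well-order $X$ and let $m(x)$ be the least element of the class of $x$. The events $\{m(x)\leq z\}$ and $\{m(x)<z\}$ are open, so we may define $\xi_x(z)=\PP(m(x)=z)$. This vanishes for $z\notin B(x;S)$. The event $\{m(x)<z\}$ is the increasing union of the open events $\{m(x)\leq b\}$, $b<z$. By inner regularity its measure is the supremum of their measures. Transfinite induction now gives
$$
\PP(m(x)\leq z)=\sum_{b\leq z}\xi_x(b)
$$
for all $z$, and taking $z=x$ shows that $\xi_x\in\Prob(X)$. Finally,
$$
|\xi_x(z)-\xi_y(z)|\leq\PP(m(x)=z,\ x\not\sim y)+\PP(m(y)=z,\ x\not\sim y),
$$
and summing over $z$ gives $\|\xi_x-\xi_y\|_1\leq2\,\PP(x\not\sim y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{twoscale} and Lemma \ref{average} give $A\Rightarrow ULA_\mu$. Lemmas \ref{exhaust} and \ref{msponl} give $ULA_\mu\Rightarrow MSP\Rightarrow ONL$. Propositions \ref{onlsep} and \ref{sepa} give $ONL\Rightarrow A$.
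\end{proof}

\begin{remark}\label{borel}
In \cite{CTWY}, $MSP$ and $ONL$ are defined using Borel measures. For separable spaces, all the versions agree. Indeed, Proposition \ref{onlsep} uses only finitely supported measures, and works equally well with $Q^k\otimes1_{\mathcal H}$, so Borel $ONL$ implies $A$. A separable space has a Borel map onto a countable subset moving points by at most $1$. Pushing measures forward along it shows that our $MSP$ implies Borel $MSP$. This in turn implies Borel $ONL$ by \cite[Proposition 4.1]{CTWY}.
\end{remark}

\section{Example: a graph with $ULA$ but not $CE$}\label{exsec}

The example is made of finite graphs divided into levels of rapidly increasing size. If all levels are given the same mass, these graphs satisfy a Poincar\'e inequality that rules out $CE$. A uniform measure on a set $F$ behaves differently, because the size of $F$ singles out one level $j$. The earlier levels have too few points to matter, and $F$ is too small to detect the expansion in the later ones. This leaves the points near the cut at $j$, and we shall arrange the levels so that a neighbourhood of every cut lies over a forest.

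Levels of very different sizes have been used in a similar spirit by Pyber--R\"odl--Szemer\'edi \cite{PRS}, and to separate the Hall ratio from the fractional chromatic number \cite{DOW}.

\subsection*{Ordered graphs with thin cuts}

Let $\Gamma$ be the free group on $a,b$, and let $\Sigma=\{a^{\pm1},b^{\pm1}\}$. In this section a \emph{Schreier graph} is a finite transitive $\Gamma$-set in which, for each $v$, the five points $v$ and $sv$ ($s\in\Sigma$) are distinct. Joining $v$ to each $sv$ makes it a connected simple $4$-regular graph.

\begin{definition}
Let $L$ be a Schreier graph whose vertices are linearly ordered. For $t\in L$, let $Z_r(t)$ be the set of $v\in L$ such that $B(v;r)$ contains both a vertex $\leq t$ and a vertex $\geq t$. We call $L$ \emph{$r$-thin} if $Z_r(t)$ induces a forest for every $t$.
\end{definition}

We obtain such graphs by ordering iterated $\Z/2$-homology covers, which were used for a different purpose in \cite{AGS}.

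\begin{lemma}\label{thin}
For every integer $r\geq0$ there is an $r$-thin ordered Schreier graph.
\end{lemma}

\begin{proof}
As $Z_0(t)=\{t\}$, for $r=0$ we may take $\Z/5$ in any order, with $a$ and $b$ adding $1$ and $2$.

Let $r\geq1$ and let $K$ be $(r-1)$-thin. Order its edge set $E$ linearly so that $e<e'$ implies $\min e\leq\min e'$, where $\min e$ is the smaller endpoint of $e$. Let $\Gamma$ act on $K\times(\Z/2)^E$ by
$$
s(u,\beta)=(su,\beta+1_{\{u,su\}})\qquad(s\in\Sigma),
$$
where $1_e$ is the basis vector of the edge $e$. Let $L$ be the orbit of a point $(u_*,0)$. It is a Schreier graph covering $K$. The \emph{colour} of an edge of $L$ is its image in $E$; crossing an edge of colour $e$ changes only the $e$-coordinate of $\beta$. For $(u,\beta)\in L$ the mod $2$ boundary of $\beta$ is $u+u_*$, so $\beta$ determines $u$. We can therefore order $L$ lexicographically, comparing two vertices at the largest $e\in E$ where their coordinates differ.

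Suppose that $Z_r(t)\subseteq L$ contains a cycle. Let $h$ be the largest colour on the cycle and put $z=\min h$. The colour $h$ occurs a positive even number of times, and the $h$-coordinate alternates on the arcs between these occurrences. So the cycle has a segment $v_0,v_1,\dots,v_{k+1}$, with $k\geq1$, such that
\begin{itemize}
\item the first and last edges have colour $h$, and the others have smaller colours;
\item $v_1,\dots,v_k$ differ from $t$ in the $h$-coordinate.
\end{itemize}
Its image $u_0,\dots,u_{k+1}$ in $K$ is a non-backtracking walk that uses the edge $h$ twice. Such a walk cannot lie in a forest. We make two observations about it.

First, each of its edges is $\leq h$, and so has an endpoint $\leq z$.

Second, each $u_i$ is within distance $r-1$ of a vertex $\geq z$. This is clear for $u_0$ and $u_{k+1}$, which are endpoints of $h$. Let $1\leq i\leq k$. Since $v_i$ and $t$ differ in the $h$-coordinate, a path from $v_i$ using only colours less than $h$ stays strictly on one side of $t$. As $v_i\in Z_r(t)$, some path of length at most $r$ from $v_i$ must use a colour $e\geq h$. So $u_i$ is within $r-1$ of an endpoint of $e$, and both endpoints of $e$ are $\geq z$.

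If $r\geq2$, these observations place the walk in $Z_{r-1}(z)\subseteq K$, which induces a forest. If $r=1$, they show that every $u_i\geq z$, and hence that every edge of the walk contains $z$; the walk then lies in a star. Either way we have a contradiction.
\end{proof}

\subsection*{The construction}

Identify $\Gamma$ with the finite index subgroup of $SL_2(\Z)$ freely generated by
$$
a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
$$
It maps onto $SL_2(\Z/q)$ for every odd $q$.

Fix $r\geq1$. Let $L$ be an $r$-thin ordered Schreier graph, and name its vertices $1,\dots,m$ in increasing order. Choose a prime $p>\max\{8m,2\cdot5^r\}$. We choose $1=k_1<k_2<\dots<k_m$ inductively, writing
$$
G_j=SL_2(\Z/p^{k_j}),\qquad n_j=|G_1|+\dots+|G_j|,\qquad n_0=0,
$$
so that for $1\leq j<m$,
\begin{equation}\label{girth}
\text{no element of $\Gamma\setminus\{1\}$ of length at most $n_j^6$ is trivial in $G_{j+1}$.}
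\end{equation}
This is possible because a matrix other than $1$ is congruent to $1$ modulo only finitely many powers of $p$.

Let $\Gamma$ act diagonally on $Y=L\times G_m$. Put
$$
X_r=\bigsqcup_{j=1}^m\{j\}\times G_j ,
$$
and let $\pi:Y\to X_r$ send $(j,g)$ to $(j,g\bmod p^{k_j})$. For $y\in Y$ and $s\in\Sigma$, join $\pi(y)$ to $\pi(sy)$ by an edge, with \emph{label} $s$ when read in this direction. Repeated edges are identified. The first coordinate of a vertex is its \emph{level}. The level map $X_r\to L$ sends edges to edges, and the label of an edge is determined by the levels of its ends. Every vertex has at least one outgoing edge with each label.

The label of a walk with successive edge labels $s_1,\dots,s_n$ is $s_n\cdots s_1\in\Gamma$. The following is immediate for a single edge, and so holds for all walks.
\begin{itemize}
\item[$(*)$] If a walk with label $\gamma$ goes from $(i,g)$ to $(i',g')$ and visits only levels $\geq j$, then $i'=\gamma i$, and $g'$ and $\gamma g$ have the same image in $G_j$.
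\end{itemize}
In particular, each vertex has at most four neighbours of smaller level, and none of its own level. We shall see below that $X_r$ is connected.

Finally, choose a vertex $o_r\in X_r$ for each $r$. Let $X$ be the disjoint union of the $X_r$, together with an edge from $o_r$ to $o_{r+1}$ for each $r$. This graph is locally finite, each $X_r$ is isometrically embedded in it, and a subgraph with $n$ vertices has at most $5n$ edges.

\subsection*{Failure of coarse embeddability}

We use Selberg's theorem in the following standard form (see \cite[Chapter 4]{Lub}): the Cayley graphs of the groups $SL_2(\Z/q)$, $q$ odd, with respect to $\Sigma$ are expanders. Equivalently, there is an absolute constant $\kappa>0$ such that every vector $\zeta$ in a unitary representation of one of these groups satisfies
\begin{equation}\label{selberg}
\kappa\|\zeta-\overline\zeta\|\leq\max_{s\in\Sigma}\|s\zeta-\zeta\|,
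\end{equation}
where $\overline\zeta$ is the average of $\zeta$ over the group.

From this we deduce a relative Poincar\'e inequality, an obstruction to $CE$ of the kind studied in \cite{AT}. The passage to Hilbert--Schmidt operators is a familiar device from the theory of property (T).

\begin{lemma}\label{poincare}
Let $f$ be a map from $Y$ to a Hilbert space, and let $f_j$ be its mean on $\{j\}\times G_m$. Then
$$
\sum_{(j,g)\in Y}\|f(j,g)-f_j\|^2\leq\frac{64}{\kappa^4}\sum_{s\in\Sigma}\sum_{y\in Y}\|f(sy)-f(y)\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\lambda$ be the left regular representation of $G_m$ on the space $l^2_0(G_m)$ of functions with mean zero. Every non-zero subrepresentation of $\lambda$ has dimension at least $(p-1)/2\geq4m$. Indeed, the conjugates of $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $G_m$, so $u$ has an eigenvalue $\omega\neq1$ there, of $p$-power order. As $u$ is conjugate to $u^{t^2}$ for every unit $t$, all the numbers $\omega^{t^2}$ are eigenvalues.

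It suffices to treat scalar $f$ with all $f_j=0$ and $\sum_y|f(y)|^2=1$. Define $T:l^2(L)\to l^2_0(G_m)$ by $T\delta_j=f(j,\cdot)$; its Hilbert--Schmidt norm $\|T\|_2$ is $1$. Let $\sigma$ be the permutation representation of $\Gamma$ on $l^2(L)$, and put
$$
\eta=\max_{s\in\Sigma}\|\lambda(s)T\sigma(s)^{-1}-T\|_2=\max_{s\in\Sigma}\Big(\sum_y|f(sy)-f(y)|^2\Big)^{1/2}.
$$
We must show that $\eta\geq\kappa^2/8$.

The operator $D=(TT^*)^{1/2}$ has rank at most $m$ and $\|D\|_2=1$, so $\tr D\leq\sqrt m$. The Powers--St\o rmer inequality \cite{PS} states that $\|U-V\|_2^2\leq\|U^2-V^2\|_1$ for positive $U,V$, where $\|\cdot\|_1$ is the trace norm. For $s\in\Sigma$ it gives
$$
\|\lambda(s)D\lambda(s)^{-1}-D\|_2^2\leq\|\lambda(s)TT^*\lambda(s)^{-1}-TT^*\|_1\leq2\eta .
$$
Let $\overline D$ be the average of the conjugates of $D$ under $\lambda(G_m)$. By \eqref{selberg}, $\kappa\|D-\overline D\|_2\leq\sqrt{2\eta}$. On the other hand, $\overline D$ is positive, has trace at most $\sqrt m$, and has all its eigenspaces of dimension at least $4m$. Hence
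$$
\|\overline D\|_2^2\leq\|\overline D\|\,\tr\overline D\leq\frac{\sqrt m}{4m}\sqrt m=\frac14 .
$$
Thus $\|D-\overline D\|_2\geq1/2$, and $\eta\geq\kappa^2/8$.
\end{proof}

By the lemma, a $\Gamma$-invariant function on $Y$ depends only on the level, and is therefore constant. So $\Gamma$ is transitive on $Y$, and $X_r$ and $X$ are connected.

\begin{proposition}\label{notce}
$X$ does not have $CE$.
\end{proposition}

\begin{proof}
Suppose that $f$ is a coarse embedding, scaled so that adjacent vertices have images at distance at most $1$. Fix $r$ and apply Lemma \ref{poincare} to $f\circ\pi$. With $C=256/\kappa^4$, there is a level $j$ on which the variance of $f$ is at most $C$. So for independent uniform $g,g'\in G_j$, the expectation of $\|f(j,g)-f(j,g')\|^2$ is at most $2C$.

If $(j,g)$ and $(j,g')$ are at distance at most $r$, then by $(*)$ the image of $g'g^{-1}$ in $G_1$ is represented by a word of length at most $r$. There are at most $5^r$ such elements, while $|G_1|\geq p>2\cdot5^r$. So the distance exceeds $r$ with probability at least $1/2$. It follows that $\rho_-(r)\leq2\sqrt C$ for every $r$, a contradiction.
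\end{proof}

\subsection*{Uniform local amenability}

Call a subgraph of $X_r$ \emph{flat} if every closed walk in it has trivial label. A closed walk in a forest can be reduced to a point by cancelling backtracks. This gives two sources of flat subgraphs.
\begin{itemize}
\item[(F1)] A subgraph whose levels all lie in one set $Z_r(j)$ is flat, because its image in $L$ is a forest.
\item[(F2)] A subgraph with at most $n_j^6$ vertices, all of level greater than $j$, is flat. Indeed, reducing the second coordinate maps it to the Cayley graph of $G_{j+1}$, preserving labels, and the image is a forest by \eqref{girth}.
\end{itemize}

Fix integers $\rho\geq1$ and $N\geq2$. For $F\subseteq X_r$, let $W(F)$ be a subgraph consisting of $F$ and one geodesic between each two points of $F$ at distance at most $\rho$.

\begin{lemma}\label{flat}
If $W(F)$ is flat, then one can remove at most $|F|/N$ points from $F$ so that the $\rho$-components of what remains are $4N\rho$-bounded.
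\end{lemma}

\begin{proof}
Treating its components separately, we may assume that $W=W(F)$ is connected. Fix a base vertex in $W$, of level $i_0$ say. Let $\Phi(x)\in\Gamma$ be the label of any walk in $W$ from the base vertex to $x$; this is well defined by flatness. Then $\Phi$ maps $W$ to the Cayley tree of $\Gamma$, whose edges join $\gamma$ to $s\gamma$, and it preserves labels. The level of $x$ is $\Phi(x)i_0$.

Let $\ell(x)$ be the word length of $\Phi(x)$. Remove from $F$ the points for which $\lfloor\ell(x)/\rho\rfloor$ lies in the least popular residue class modulo $N$. Let $D$ be a $\rho$-component of what remains. Points of $F$ at distance at most $\rho$ have values of $\ell$ differing by at most $\rho$, so $\ell$ varies by at most $(N-1)\rho$ on $D$. Let $P\subseteq W$ be the connected subgraph formed by $D$ and the chosen geodesics between its points. Then $\ell$ varies by at most $N\rho$ on $P$. The subtree $\Phi(P)$ thus lies within $N\rho$ of its vertex closest to the identity, and has diameter at most $2N\rho$.

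Let $z$ be a vertex of $P$ of least level $j$, and let $x\in P$. The geodesic from $\Phi(x)$ to $\Phi(z)$ lies in $\Phi(P)$. Starting at $x$, follow any walk in $X_r$ with the same sequence of labels as this geodesic. Its levels belong to $\Phi(P)i_0$, so they are all $\geq j$, and it ends at level $j$. A walk in $P$ from $x$ to $z$ has the same label $\Phi(z)\Phi(x)^{-1}$, and also visits only levels $\geq j$. By $(*)$ the two walks end at the same vertex. Hence $d(x,z)\leq2N\rho$ for every $x\in P$.
\end{proof}

\begin{lemma}\label{onegraph}
Let $r\geq N\rho$ and $S_0=\max\{4N\rho,\rho(N+\rho)^2\}$. From any $F\subseteq X_r$ one can remove at most $3|F|/N$ points so that the $\rho$-components of what remains are $S_0$-bounded.
\end{lemma}

\begin{proof}
Let $n=|F|$. If $n\leq(N+\rho)^2$, nothing need be removed, so assume otherwise. Since $n\leq n_m$, there is $j$ with $n_{j-1}^2<n\leq n_j^2$. Remove the points of level less than $j$. There are at most $n_{j-1}<\sqrt n<n/N$ of them.

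Let $\delta(x)$ be the distance from $x$ to the set of all vertices of $X_r$ of level at most $j$. For some $i\in\{0,\dots,N-1\}$, at most $n/N$ points of $F$ satisfy $i\rho<\delta(x)\leq(i+1)\rho$. Remove these too. The remaining points form two sets: $F_1$, where $\delta\leq i\rho$, and $F_2$, where $\delta>(i+1)\rho$. These sets are $\rho$-separated.

Each vertex of $W(F_1)$ is within $\rho$ of a vertex of level $\geq j$, and within $N\rho\leq r$ of a vertex of level $\leq j$. Its level therefore lies in $Z_r(j)$, and $W(F_1)$ is flat by (F1).

On $W(F_2)$ we have $\delta>0$, so all its levels exceed $j$. (It is empty if $j=m$.) It has at most $(\rho+1)n^2\leq n^3\leq n_j^6$ vertices, so it is flat by (F2).

Applying Lemma \ref{flat} to $F_1$ and $F_2$ removes at most $n/N$ further points and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Proposition \ref{notce}, it remains to show that $X$ has $ULA$. Given $R,\epsilon>0$, choose integers $\rho\geq3R$ and $N>4$ with $1-4/N>1/(1+\epsilon)$. Let $S$ be an upper bound for $S_0$, for $4(N+1)\rho$, and for the diameters of the finitely many $X_r$ with $r<N\rho$.

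Let $F\subseteq X$ be finite and non-empty. Apply Lemma \ref{onegraph} to each $F\cap X_r$ with $r\geq N\rho$. Then put $h(x)=d(o_1,x)$, and remove the points for which $\lfloor h(x)/\rho\rfloor$ lies in the least popular residue class modulo $N$. At least $(1-4/N)|F|$ points remain. Let $D$ be a $\rho$-component of the remaining set, so that $h$ varies by at most $N\rho$ on $D$.

If $D$ lies in a single $X_r$, it is $S$-bounded. Otherwise, whenever $D$ meets $X_r$ it has a point within $\rho$ of $o_r$, and so $|h(x)-h(o_r)|\leq(N+1)\rho$ for all $x\in D$. We have $d(x,o_r)=h(x)-h(o_r)$ for $x\in X_r$, and $d(o_r,o_{r'})=|h(o_r)-h(o_{r'})|$. Hence $\diam(D)\leq4(N+1)\rho\leq S$.

The $\rho$-components thus form a $3R$-separated family of $S$-bounded sets, and Lemma \ref{average} applies to the uniform measure on $F$.
\end{proof}

Among spaces of bounded geometry, $ULA$ is a coarse invariant \cite[Lemma 2.6]{BNSWW}. In general it is not, and property A is exactly its coarsely invariant form.

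\begin{corollary}
A space has property A if and only if every space coarsely equivalent to it has $ULA$. In particular, $ULA$ is not preserved by coarse equivalence.
\end{corollary}

\begin{proof}
Pushing measures forward shows that $MSP$ is a coarse invariant, so one direction follows from Theorem \ref{main}.

Conversely, given a space $Z$, equip $Z\times\N$ with the sum of the metric of $Z$ and the $\{0,1\}$-valued metric on $\N$. This is coarsely equivalent to $Z$; suppose it has $ULA$. Let $\mu\in\Prob(Z)$ take values in $\frac1n\Z$, and let $F=\{(z,i)~|~1\leq i\leq n\mu(z)\}$. Given $R,\epsilon>0$, there is an $S$-bounded $E\subseteq F$ with $|N_{R+1}(E)\cap F|<(1+\epsilon)|E|$, where $S$ does not depend on $\mu$. Its projection $E'\subseteq Z$ satisfies
$$
n\mu(N_R(E'))\leq|N_{R+1}(E)\cap F|<(1+\epsilon)|E|\leq(1+\epsilon)n\mu(E').
$$
So $Z$ has property A, by Lemma \ref{exhaust} and Theorem \ref{main}. The last assertion follows from Theorem \ref{example}.
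\end{proof}

\section{Comments on the quantitative theory}\label{quantsec}

Proposition \ref{twoscale} composes the control function of property A with itself. This loss is real, because of the known gap between separating and padded partitions of Euclidean space (see \cite{Naor}). We include the computation.

\begin{proposition}\label{euclid}
Let $R>0$ and $0<\epsilon\leq1/2$. For Euclidean $\R^n$, Proposition \ref{twoscale} yields $MSP(R,\epsilon,128nR/\epsilon)$, while $MSP(R,\epsilon,S)$ forces $S\geq nR/(4\epsilon)$.
\end{proposition}

\begin{proof}
The volumes $v_n$ of unit balls satisfy $v_{n-1}/v_n\leq\sqrt n$. So the uniform probability densities on $B(x;t)$ and $B(y;t)$ are at $L^1$ distance at most $2\sqrt n\,d(x,y)/t$. Rounding to a fine lattice shows that $\R^n$ has $A(R',\epsilon',4\sqrt nR'/\epsilon')$ for all $R',\epsilon'>0$. We may thus take $S_1=4\sqrt nR$ and $S_2=64nR/\epsilon$.

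For the lower bound, round the uniform measure on a large cube to a lattice, moving points by at most $\eta$, and apply $MSP(R,\epsilon,S)$. Taking preimages gives an $(R-2\eta)$-separated family of $(S+2\eta)$-bounded sets filling a proportion at least $1-\epsilon$ of the cube. Their open $(R/2-\eta)$-neighbourhoods are disjoint. Each set lies in a ball of radius $S+2\eta$, so by the Brunn--Minkowski inequality, passing to its neighbourhood multiplies its volume by at least $\big(1+\frac{R/2-\eta}{S+2\eta}\big)^n$. Letting the cube grow and $\eta\to0$ gives
$$
1+\frac{nR}{2S}\leq\Big(1+\frac R{2S}\Big)^n\leq\frac1{1-\epsilon}\leq1+2\epsilon ,
$$
as required.
\end{proof}

Padded random partitions are known to give separating ones (see \cite{Naor}). Our argument gives a converse with a quadratic loss, and the computation above shows that the exponent $2$ cannot be lowered.

\begin{corollary}
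Let $Z$ be a finite space and $\sigma\geq1$. Suppose that for every $\Delta>0$ there is a random partition of $Z$ into $\Delta$-bounded pieces that splits each pair $x,y$ with probability at most $\sigma d(x,y)/\Delta$. Then for every $\Delta>0$ and $0<\epsilon<1$ there is a random partition into $\Delta$-bounded pieces such that each ball of radius $\epsilon\Delta/(18\sigma^2)$ lies in a single piece with probability at least $1-\epsilon$.
\end{corollary}

\begin{proof}
Put $R=\epsilon\Delta/(9\sigma^2)$. By Proposition \ref{sepa}, $Z$ has $A(R,1,2\sigma R)$. Run the proof of Proposition \ref{twoscale} with $\mu$ of full support, using the given random partition into $(8\sigma^2R/\epsilon)$-bounded pieces. This produces a random $R$-separated family that contains each point with probability at least $1-\epsilon$. The $R/2$-neighbourhoods of its members are disjoint and $\Delta$-bounded. Complete them to a partition by adding singletons.
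\end{proof}

\end{document}
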